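\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newenvironment{inttheorem}[1]{\par\medskip\noindent\textbf{Theorem #1.}\itshape}{\par\medskip}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\de}{\diamond}

\begin{document}

\title{THE EQUATIONS OF HOMOGENEOUS FORMS\\ OVER COMMUTATIVE RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushright}\small
\emph{Willst du ins Unendliche schreiten,\\
Geh nur im Endlichen nach allen Seiten.}\\[2pt]
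Goethe
\end{flushright}

\begin{abstract}
\noindent
The functional equations satisfied by the forms of a given degree over all commutative rings are shown to have a finite, computable basis. Over a noetherian ring, finitely many further equations make the system complete. In prime characteristic, the corresponding basis is complete in every degree precisely when the ring is regular at its maximal ideals with finite residue field.
\end{abstract}

\bigskip

\noindent
Linear and quadratic mappings of modules are defined by short lists of functional equations. Forms of higher degree are defined otherwise, as the mappings underlying the homogeneous polynomial laws of Roby \cite{Roby}. Ferrero \& Micali \cite{FM} proposed equations for them: an \emph{$m$-application} satisfies $f(rx)=r^mf(x)$ and has a multi-linear deviation in $m$ arguments. Already for $m=3$, however, forms obey equations which do not follow from these.

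This led Pr\'oszy\'nski \cite{P1}, \cite{PED} to the problem of finding a \emph{complete system} of equations for the forms of degree $m$, that is, one from which all their equations follow. He solved it in degrees $3$ and $4$ (\cite{P2}, \cite{P4}), and degree $5$ was taken up by Maciejewski \& Pr\'oszy\'nski \cite{MP}. The equations obtained there are \emph{identities}, called strong relations in those papers: they contain scalar parameters and read the same over every ring. Pr\'oszy\'nski also proved that identities suffice for all rings if and only if $m\leq 5$.

Our concern is with arbitrary degree. Three questions then arise. Do finitely many identities imply all the others? How much must be added to them over a given ring? And over which rings need nothing be added? We know of no earlier answer to the first or the third when $m\geq 6$.

Identities will be taken over a ground ring $k$, either $\Z$, in which case they concern all rings, or $\F_p$, in which case they concern rings of characteristic $p$.

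\begin{inttheorem}{\ref{S: Basis}}
In every degree $m$, the identities of forms have a finite basis, and there is an algorithm which computes one.
\end{inttheorem}

Three identities, labelled (C), (D) and (L) in Section \ref{A: Three}, do most of the work. For cubic forms, for instance, (L) says that $\varphi(t)=f(tx+y)-f(y)$ satisfies
\begin{multline*}
\varphi(abc)=a\,\varphi(bc)+b^2\varphi(ac)+c^3\varphi(ab)\\
-ab^2\varphi(c)-ac^3\varphi(b)-b^2c^3\varphi(a)+ab^2c^3\varphi(1).
\end{multline*}
The vanishing of a deviation, (D), bounds the number of terms an argument of $f$ need have, and (L) bounds the number of factors in each term. Together they yield a complete system over any ring whatever (Theorem \ref{S: Any}).

\begin{inttheorem}{\ref{S: Noether}}
Over a noetherian ring, the identities \textup{(C)}, \textup{(D)} and \textup{(L)}, together with finitely many equations without parameters, form a complete system.
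\end{inttheorem}

This theorem is close in spirit to Pr\'oszy\'nski's study of regular $m$-applications by localisation \cite{P3}. The special part played by small residue fields is familiar from his work. We need the theorem, with its proof, to pass to completions, and so to answer the third question.

\begin{inttheorem}{\ref{S: Char p}}
Let $k=\F_p$, and let $R$ be a noetherian $k$-algebra. The identities form a complete system over $R$ in every degree if and only if $R$ is regular at every maximal ideal with finite residue field.
\end{inttheorem}

For $k=\Z$, regularity is still necessary (Theorem \ref{S: Singular}), and unramified regularity is sufficient (Theorem \ref{S: Regular}). At a singular point with residue field $\F_q$, whose tangent cone has an equation of degree $j$, the identities fail to be complete in every degree $m\geq j(q+1)$. The least possible value of this bound is $2\cdot 3=6$, which is Pr\'oszy\'nski's threshold.

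Two things are left undone. The basis is the output of an algorithm, and we have no closed formula for it. Moreover, for $k=\Z$, we do not decide over which ramified regular rings the identities are complete.

\section{Equations and Identities}

Rings are commutative and unital. The degree $m\geq 2$ is fixed, $k$ is $\Z$ or $\F_p$, and $[n]=\{1,\dots,n\}$.

A \textbf{form} is a mapping of $R$-modules $X\to Y$ of the type $x\mapsto\lambda(x^{[m]})$, where $\lambda\colon\Gamma^m(X)\to Y$ is linear and $x^{[m]}$ is the divided power. On $R^n$, these are the mappings
$$
v\mapsto\sum_{|\alpha|=m}v^\alpha y_\alpha,\qquad y_\alpha\in Y.
$$
Write $R[R^n]$ for the free $R$-module on the symbols $[v]$, with $v\in R^n$.

\begin{definition}
An \textbf{equation} over $R$ in $n$ variables is an element $e=\sum a_\nu[v_\nu]$ of $R[R^n]$. For $f\colon R^n\to Y$, put $e(f)=\sum a_\nu f(v_\nu)$. A mapping $f\colon X\to Y$ of $R$-modules \textbf{satisfies} $e$ if $e(f\xi)=0$ for every linear $\xi\colon R^n\to X$.
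\end{definition}

A linear map $\sigma\colon R^l\to R^n$ transforms equations by $\sigma_*[v]=[\sigma v]$. Given a set $\Sigma$ of equations, let $\Sigma^*(n)\subseteq R[R^n]$ be the submodule spanned by all $\sigma_*e$, with $e\in\Sigma$. Its elements are the \textbf{consequences} of $\Sigma$. They are exactly the equations holding for every mapping which satisfies $\Sigma$, as one sees by considering the mapping $R^n\to R[R^n]/\Sigma^*(n)$, $v\mapsto[v]$.

The equations in $n$ variables satisfied by all forms make up the kernel $K_R(n)$ of the linear map
$$
\gamma\colon R[R^n]\to\Gamma^m(R^n),\qquad [v]\mapsto(v^\alpha)_{|\alpha|=m}.
$$
The system $\Sigma$ is \textbf{complete} if $\Sigma^*(n)=K_R(n)$ for all $n$. A mapping $f\colon R^n\to Y$ then satisfies $\Sigma$ if and only if its linear extension factorises through the image of $\gamma$. Equivalently, $f$ becomes a form once $Y$ is embedded in an injective module. No equations can do better: $\frac12(x^2y+xy^2)$ maps $\Z^2$ into $\Z$, but is a form only as a mapping into a larger group.

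A ring homomorphism $\phi$ also transforms equations, by $\phi_*(a[v])=\phi(a)[\phi v]$. It preserves membership of $K$ and the relation of consequence. Put
$$
P_r=k[t_1,\dots,t_r].
$$

\begin{definition}
An \textbf{identity} is an element $e$ of some $K_{P_r}(n)$. Its \textbf{instances} over a $k$-algebra $R$ are the equations $\phi_*e$, for all homomorphisms $\phi\colon P_r\to R$. A set of identities is called complete over $R$ if its instances are. It is a \textbf{basis} if it is complete over every $P_r$.
\end{definition}

Over any $k$-algebra, every instance of every identity is a consequence of the instances of a basis.

\section{Deviations and Short Vectors}\label{A: Three}

The first of our identities is the vanishing of a \emph{deviation}, in the sense of Eilenberg \& Mac Lane \cite{EM}:
\begin{equation}\tag{D}
f(x_0\de\cdots\de x_m)=\sum_{I\subseteq\{0,\dots,m\}}(-1)^{m+1-|I|}f\Big(\sum_{i\in I}x_i\Big)=0.
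\end{equation}
The second is a multiplicative counterpart. It has parameters $s_1,\dots,s_m$, and we write $s_I=\prod_{j\in I}s_j$:
\begin{equation}\tag{L}
\sum_{I\subseteq[m]}\Big(\prod_{j\notin I}(-s_j^{\,j})\Big)\big(f(s_Ix+y)-f(y)\big)=0.
\end{equation}
For the third, let $N=\binom{2m-1}{m}$ be the rank of $\Gamma^m(R^m)$. Given $N$ vectors in $R^m$, let $\Delta(w_1,\dots,w_N)$ be the determinant with rows $\gamma[w_1],\dots,\gamma[w_N]$. The parameters are the co-ordinates $w_{ij}$ of $N+1$ vectors:
\begin{equation}\tag{C}
\sum_{i=0}^N(-1)^i\Delta(w_0,\dots,\widehat{w_i},\dots,w_N)\,f(w_{i1}x_1+\cdots+w_{im}x_m)=0.
\end{equation}

These are indeed identities, as may be tested on monomials of degree $m$. Such a monomial omits one of the $m+1$ variables of (D), so that the terms cancel in pairs. On $x^iy^{m-i}$, the sum in (L) vanishes termwise for $i=0$, and equals $\prod_{j=1}^m(s_j^{\,i}-s_j^{\,j})=0$ for $i\geq1$. Lastly, (C) becomes the expansion of a determinant with a repeated column.

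The following lemma is the cross-effect decomposition \cite{EM} of the functor $X\mapsto R[X]$, with the idempotents written as deviations of projections, as in \cite{X}, Section 2.

\begin{lemma}\label{L: Cross}
Let $\Sigma$ be a set of equations satisfied by all forms, with \textup{(D)} among them. If $\Sigma^*(m)=K_R(m)$, then $\Sigma$ is complete.
\end{lemma}

\begin{proof}
Regard $R[R^n]$ as a group ring. Its augmentation ideal $\fI$ is spanned by the elements $[v]-[0]$, so the consequences of (D) form the ideal $\fI^{m+1}$. Let $\pi_I\colon R^n\to R^n$ be the projection on the co-ordinates in $I$. Then
$$
[v]=\prod_{i=1}^n[\pi_iv]=\sum_{I\subseteq[n]}\prod_{i\in I}\big([\pi_iv]-[0]\big)
\equiv\sum_{|I|\leq m}\ \sum_{J\subseteq I}(-1)^{|I|-|J|}[\pi_Jv] \pmod{\fI^{m+1}}.
$$
Hence any $e\in K_R(n)$ is congruent to an integral combination of the equations $(\pi_J)_*e$, with $|J|\leq m$. Each such $\pi_J$ factorises as $\sigma\rho$ through $R^m$, and $\rho_*e$ lies in $K_R(m)=\Sigma^*(m)$.
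\end{proof}

\begin{definition}
Let the set $S$ generate $R$ as a ring, and let $b_1,\dots,b_m$ be the standard basis of $R^m$. A vector is \textbf{short} if it is a sum of at most $m$ terms $\mu b_i$, each $\mu$ being a product of fewer than $m$ elements of $S$. Repetitions, empty sums and empty products are allowed.
\end{definition}

\begin{lemma}\label{L: Short}
Modulo the consequences of \textup{(D)} and of the instances of \textup{(L)}, the module $R[R^m]$ is spanned by the symbols of short vectors.
\end{lemma}

\begin{proof}
The group $R^m$ is generated by the vectors $\mu b_i$, where $\mu$ is any product of elements of $S$. Modulo $\fI^{m+1}$, the element $z=[\mu b_i]-[0]$ is nilpotent, so $[-\mu b_i]$ is a polynomial in $z$. The quotient is therefore spanned by the products of at most $m$ such elements $z$. Consequently, it is spanned by symbols $[v]$, where $v$ is a sum of at most $m$ terms $\mu b_i$.

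We use induction on the total number of factors from $S$ in an expression for $v$. Suppose one term has at least $m$ factors. Write $v=s_1\cdots s_mx+y$, where $y$ is the sum of the other terms. The coefficient belonging to $I=[m]$ in (L) is $1$. So (L) expresses $[v]$ by means of $[y]$ and the symbols $[s_Ix+y]$, with $I\neq[m]$. All of these have fewer factors, and no more terms.
\end{proof}

\begin{theorem}\label{S: Any}
Over any ring $R$, a complete system is formed by \textup{(D)}, the instances of \textup{(L)}, and any set of generators for the linear relations among the vectors $\gamma[v]\in R^N$, with $v$ short.
\end{theorem}

\begin{proof}
By Lemma \ref{L: Short}, an element of $K_R(m)$ is congruent, modulo consequences of (D) and (L), to a combination of symbols of short vectors. This combination again lies in the kernel of $\gamma$. Now apply Lemma \ref{L: Cross}.
\end{proof}

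When $R$ is finitely generated, there are only finitely many short vectors, and the remaining equations are the syzygies of one explicit matrix.

\section{The Finite Basis}

We apply Theorem \ref{S: Any} to all the rings $P_r$ at once, with $S=\{t_1,\dots,t_r\}$. Let $F_r\subseteq P_r[P_r^m]$ be the free submodule on the short vectors, and put
$$
M_r=P_r^N\oplus F_r.
$$
The first summand will be needed only for the algorithm. A strictly increasing map $\iota\colon[r]\to[r']$ induces $P_r\to P_{r'}$ and $M_r\to M_{r'}$, by $t_i\mapsto t_{\iota(i)}$. We call $\iota u$ a \textbf{translate} of $u$. A \textbf{stable family} is a sequence of submodules $Q_r\subseteq M_r$ closed under translation. It is \textbf{finitely generated} if there is a finite set of its elements whose translates generate every $Q_r$.

The next lemma is a case of the noetherian theorem of Nagel \& R\"omer \cite{NR}, and the method goes back to Cohen \cite{Cohen}. We give the proof because the order it uses is wanted afterwards.

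\begin{lemma}\label{L: Higman}
Every stable family is finitely generated.
\end{lemma}

\begin{proof}
A short vector $v$ involves $d\leq m(m-1)$ of the indeterminates. Renumbering these in order as $t_1,\dots,t_d$ gives a vector over $P_d$, the \emph{type} of $v$. It is short, as is seen by putting the other indeterminates equal to $0$ in an expression for $v$. Count the $N$ basis vectors of $P_r^N$ as further types, involving no indeterminates. There are finitely many types in all.

A \emph{term} of $M_r$ is the product of a monomial $t^\beta$ with a basis vector. It is determined by its type and by the word
$$
(\beta_1,\epsilon_1)\cdots(\beta_r,\epsilon_r),
$$
where $\epsilon_i$ is $1$ if the basis vector involves $t_i$, and $0$ otherwise. Fix a linear order of the types, with those from $P_r^N$ greatest. Order the terms of $M_r$ first by type, then lexicographically by $\epsilon$, and then lexicographically by $\beta$. This is a well-order, preserved by translation and by multiplication with monomials.

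Say that a term $\tau$ \emph{divides} a term $\tau'$ if $\tau'=t^\delta\iota\tau$ for some $\delta$ and $\iota$. Order the alphabet by letting $(\beta,\epsilon)\leq(\beta',\epsilon')$ when $\beta\leq\beta'$ and $\epsilon=\epsilon'$. Suppose two terms have the same type, and that the word of the first is dominated by a subsequence of the word of the second. Both words have equally many letters with $\epsilon=1$, so the first term divides the second. By Higman's lemma \cite{Higman}, the words over a well-quasi-ordered alphabet are well-quasi-ordered by this relation. Hence every infinite sequence of terms has an infinite subsequence in which each term divides the next.

Suppose that $Q$ is not finitely generated. Choose successively $u_i\in Q_{r_i}$ outside the family generated by $u_1,\dots,u_{i-1}$, and with the least leading term possible for such an element of $Q_{r_i}$. Let $\tau_i$ be this term and $c_i\in k$ its coefficient. Along some infinite set of indices, each $\tau_i$ divides all later ones. As $k$ is noetherian, there is a relation $c_j=\sum_{i<j}a_ic_i$ with all indices in that set. Writing $\tau_j=t^{\delta_i}\iota_i\tau_i$, we obtain an element
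$$
u_j-\sum_{i<j}a_it^{\delta_i}\iota_iu_i\in Q_{r_j}
$$
which lies outside the family generated by $u_1,\dots,u_{j-1}$ and has a smaller leading term than $u_j$. This is a contradiction.
\end{proof}

\begin{theorem}\label{S: Basis}
In every degree $m$, the identities of forms have a finite basis, and there is an algorithm which computes one.
\end{theorem}

\begin{proof}
The modules $Q_r=F_r\cap K_{P_r}(m)$ form a stable family. Take finitely many generators. They are identities, and their translates are among their instances. By Theorem \ref{S: Any}, they form a basis together with (D) and (L).

To find such generators, we use an equivariant Buchberger procedure in the manner of Brouwer \& Draisma \cite{BD}. Consider the stable family
$$
G_r=\{(\gamma u,u)\mid u\in F_r\}\subseteq M_r.
$$
It is generated by the modules $G_d$ with $d\leq m(m-1)$, and $Q_r=G_r\cap F_r$. A Gr\"obner basis of $G_r$ is a finite subset whose leading terms, with their coefficients, generate the module of all leading terms of $G_r$. Such bases can be computed over $k$. Since $k$ is a principal ideal domain, a generating set is a Gr\"obner basis if and only if the S-polynomial of each \emph{pair} of its elements has a standard representation (\cite{AL}, Chapters 3 and 4).

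For $l=m(m-1),\,m(m-1)+1,\dots$, compute the union $H$ of Gr\"obner bases of $G_0,\dots,G_l$. Stop if, for every $r\leq 2l$, the translates of $H$ in $M_r$ form a Gr\"obner basis of $G_r$. This must happen eventually, for the modules of leading terms themselves form a stable family, to which Lemma \ref{L: Higman} applies.

Once the procedure has stopped, let $r>2l$. The translates of $H$ generate $G_r$. Any two of them are the images, under one and the same increasing map $[2l]\to[r]$, of two translates in $G_{2l}$. The S-polynomial of the latter pair has a standard representation, which translation carries into a standard representation for the former pair. Thus the translates of $H$ form a Gr\"obner basis of every $G_r$. An element whose leading term lies in $F_r$ lies wholly in $F_r$, by the choice of order. It follows that those elements of $H$ whose first component is zero generate the family $Q$.
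\end{proof}

\section{Noetherian Rings}

Let $\Lambda$ be any set of identities containing (C), (D) and (L), and let $\Lambda_R$ be the set of its instances over the $k$-algebra $R$. Put
$$
U_R=R[R^m]/\Lambda_R^*(m),\qquad E_R=\ker(\gamma\colon U_R\to R^N).
$$
We call $E_R$ the \textbf{defect} of $\Lambda$ over $R$. It is functorial in $R$, and, by Lemma \ref{L: Cross}, it vanishes if and only if $\Lambda$ is complete over $R$. A maximal ideal is \textbf{small} if its residue field has fewer than $m$ elements. Let $J\subseteq R$ be the ideal generated by all values of $\Delta$.

\begin{lemma}\label{L: Support}
For $w_1,\dots,w_N\in R^m$, the element $\Delta(w_1,\dots,w_N)$ annihilates $E_R$ and multiplies $U_R$ into the span of $[w_1],\dots,[w_N]$. Every prime ideal containing $J$ is a small maximal ideal.
\end{lemma}

\begin{proof}
Take $w_0=v$ in (C). The determinants containing the row $\gamma[v]$ are linear in it. So there are linear functionals $\lambda_i$ on $R^N$ such that
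$$
\Delta(w_1,\dots,w_N)\,u=\sum_{i=1}^N\lambda_i(\gamma u)[w_i]
$$
holds for $u=[v]$, and hence for every $u\in U_R$. This proves the first assertion.

Let $\fp$ be a prime such that $A=R/\fp$ has at least $m$ elements. Suppose that a homogeneous polynomial of degree $m$ over the field of fractions of $A$ vanishes on $A^m$. Evaluation at the basis vectors shows that it contains no pure power. It thus has degree less than $m$ in each variable, and so is zero. Consequently, some $N$ of the vectors $\gamma[v]$, with $v\in A^m$, are linearly independent, and $J\not\subseteq\fp$. For a prime containing $J$, the quotient is therefore a domain with fewer than $m$ elements, and in particular a field.
\end{proof}

\begin{lemma}\label{L: Continuity}
Let $\fa\subseteq R$ be an ideal and $R'=R/\fa^m$. The natural map
$$
U_R/\fa U_R\to U_{R'}/\fa U_{R'}
$$
is bijective.
\end{lemma}

\begin{proof}
Choose $s_1,\dots,s_m\in\fa$ in (L). All coefficients with $I\neq[m]$ lie in $\fa$, so that $[s_1\cdots s_mx+y]=[y]$ in $U_R/\fa U_R$. The class of $[v]$ thus depends only on the image of $v$ in $(R')^m$. Both modules are therefore quotients of the free $R/\fa$-module on $(R')^m$. They have the same relations, since all values of the parameters, and all matrices $\sigma$, may be lifted from $R'$ to $R$.
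\end{proof}

\begin{lemma}\label{L: Local}
Let $R$ be noetherian. Then $U_R$ is finitely generated, and $E_R$ is finite and supported at small maximal ideals. For the completion $\hat R$ at any maximal ideal $\fm$,
$$
E_R\otimes_R\hat R\cong E_{\hat R}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{L: Support}, the ring $R/J^m$ is artinian with finite residue fields, and so is finite. By Lemma \ref{L: Continuity}, the module $U_R/JU_R$ is then finite. The ideal $J$ is generated by finitely many values of $\Delta$, so $JU_R$ is contained in the span of finitely many symbols. Hence $U_R$ is finitely generated. Its submodule $E_R$ is a finitely generated $R/J$-module, and is accordingly finite, with support as stated.

The same applies to $\hat R$. For every $i$, we have $R/\fm^{im}=\hat R/\fm^{im}\hat R$, so Lemma~\ref{L: Continuity} shows that
$$
U_R/\fm^iU_R\to U_{\hat R}/\fm^iU_{\hat R}
$$
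is bijective. Both $U_R$ and $U_{\hat R}$ being finitely generated, passage to the limit gives $U_R\otimes_R\hat R\cong U_{\hat R}$. This isomorphism commutes with $\gamma$, and $\hat R$ is flat over $R$, so the kernels correspond.
\end{proof}

\begin{theorem}\label{S: Noether}
Over a noetherian ring, the identities \textup{(C)}, \textup{(D)} and \textup{(L)}, together with finitely many equations without parameters, form a complete system.
\end{theorem}

\begin{proof}
Take $k=\Z$, let $\Lambda$ consist of the three identities, and adjoin representatives for the finitely many elements of $E_R$. Lemma \ref{L: Cross} applies.
\end{proof}

\section{The Case of Regular Rings}

From now on, $\Lambda$ is a basis containing (C), (D) and (L). Thus $E_{P_r}=0$ for all $r$.

\begin{theorem}\label{S: Regular}
Let $R$ be a noetherian $k$-algebra which is regular at every small maximal ideal $\fm$. If $k=\Z$, assume in addition that the characteristic $p$ of each such $R/\fm$ does not belong to $\fm^2$. Then the identities form a complete system over $R$.
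\end{theorem}

\begin{proof}
By Lemma \ref{L: Local}, we must show that $E_{\hat R}=0$ for the completion at a small ideal $\fm$, with residue field $\F_q$, say. Cohen's structure theorem (\cite{Matsumura}, \S\S28--29) gives $\hat R\cong W[[u_1,\dots,u_d]]$. Here $W=\F_q$ if $k=\F_p$, and $W$ is the ring of Witt vectors of $\F_q$ if $k=\Z$.

Choose a monic $h\in k[t]$ whose reduction modulo $p$ is irreducible and defines $\F_q$. Let $\hat P$ be the completion of $P_{d+1}$ at the maximal ideal $(p,t_1,\dots,t_d,h(t_{d+1}))$. By the same structure theorem, $\hat P\cong W[[u_1,\dots,u_{d+1}]]$, so $\hat R$ is a retract of $\hat P$. Hence $E_{\hat R}$ is a retract of $E_{\hat P}\cong E_{P_{d+1}}\otimes\hat P=0$.
\end{proof}

In each degree, then, one finite list of identities is complete over $\Z$, over all smooth $\Z$-algebras, and over the integers of every number field in which the primes below $m$ are unramified.

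\section{The Case of Singular Rings}

At a singular point, we exhibit a mapping which satisfies all the identities and yet violates an equation of forms. A bar denotes the class of an element of $R$ in $R/\fm$, or of an element of $\fm$ in $\fm/\fm^2$, and $S^j$ is the symmetric power over the residue field.

\begin{lemma}\label{L: Test}
Let $(R,\fm)$ be a local $k$-algebra, not necessarily noetherian, with residue field $\F_q$. Suppose $m=j(q+1)+l$, with $j\geq1$ and $l\geq0$, and put $n=2j+l$. There are a mapping $f\colon R^n\to S^j(\fm/\fm^2)$ and a basis vector $c$ of $\Gamma^m(R^n)$ with the following properties.
\begin{itemize}
\item[\textup{(a)}] The mapping $f$ satisfies every instance of every identity.
\item[\textup{(b)}] For any $s_1,\dots,s_j\in\fm$, there is an equation $e=e(s_1,\dots,s_j)$ such that
$$
\gamma e=s_1\cdots s_j\,c\qquad\text{and}\qquad e(f)=\bar s_1\cdots\bar s_j.
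$$
\end{itemize}
\end{lemma}

\begin{proof}
The polynomial $g(x,y)=x^qy-xy^q$ maps $R^2$ into $\fm$. Denote the co-ordinates of $R^n$ by $x_i,y_i$ ($i\leq j$) and $z_i$ ($i\leq l$), and define
$$
G=z_1\cdots z_l\prod_{i=1}^jg(x_i,y_i),\qquad
f=\bar z_1\cdots\bar z_l\prod_{i=1}^j\overline{g(x_i,y_i)},
$$
where $\bar z_i\in R/\fm$ and $\overline{g(x_i,y_i)}\in\fm/\fm^2$. The polynomial $G$ is homogeneous of degree $m$.

(a) Consider an instance of an identity, and a matrix $\xi$ at which it is to be tested. Adjoining indeterminates for the entries of $\xi$, we obtain a polynomial ring $P$ over $k$, a homomorphism $\phi\colon P\to R$, and an equation $\sum a_\nu[w_\nu]\in K_P(n)$. We must prove that $\sum\phi(a_\nu)f(\phi w_\nu)=0$.

Put $\fn=\phi^{-1}(\fm)$. Then $P/\fn$ is a subfield of $\F_q$, so $g$ maps $P^2$ into $\fn$, and the formula for $f$ defines a mapping $\tilde f\colon P^n\to S^j(\fn/\fn^2)$. Since $P$ is regular, multiplication gives an isomorphism
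$$
S^j(\fn/\fn^2)\to\fn^j/\fn^{j+1}.
$$
It sends $\sum a_\nu\tilde f(w_\nu)$ to the class of $\sum a_\nu G(w_\nu)$, which is $0$. Thus $\sum a_\nu\tilde f(w_\nu)=0$, and it remains to apply $\phi$.

(b) Let $\Theta\ni0$ be a set of representatives for the residue field. The differences of its elements are units, so the Lagrange polynomials $L_\theta$, of degree $q-1$, are defined over $R$. For $s\in\fm$, the equation
$$
[s]-\sum_{\theta\in\Theta}L_\theta(s)[\theta]
$$
in one variable annihilates $1,x,\dots,x^{q-1}$. On $x^q$, it takes the value $\prod_\theta(s-\theta)$, which is $s$ times a unit. Divide by that unit and call the result $\rho(s)$. Put $\delta=[1]-[0]$, and, identifying $R[R^n]$ with $R[R]^{\otimes n}$, let
$$
e=(\rho(s_1)\otimes\delta)\otimes\cdots\otimes(\rho(s_j)\otimes\delta)\otimes\delta^{\otimes l}.
$$
This annihilates every monomial not divisible by $z_1\cdots z_l\prod x_i^qy_i$. That monomial already has degree $m$, and $e$ takes the value $s_1\cdots s_j$ on it. So $\gamma e=s_1\cdots s_j\,c$, with $c$ the corresponding basis vector. Finally, $(\rho(s)\otimes\delta)(g)=s$, because $\rho(s)$ annihilates $x$, and $\delta(z)=1$. Hence $e(f)=\bar s_1\cdots\bar s_j$.
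\end{proof}

\begin{theorem}\label{S: Singular}
Let $R$ be a noetherian $k$-algebra, and $\fm$ a maximal ideal with residue field $\F_q$. Suppose that $S^j(\fm/\fm^2)\to\fm^j/\fm^{j+1}$ is not injective. Then the identities do not form a complete system over $R$ in any degree $m\geq j(q+1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{L: Local}, we may replace $R$ by its completion at $\fm$. Write a non-zero element of the kernel as $\sum_\nu\bar a_\nu\bar s_{\nu1}\cdots\bar s_{\nu j}$. Then $\sum_\nu a_\nu s_{\nu1}\cdots s_{\nu j}$ lies in $\fm\cdot\fm^j$. By adding further terms with $a_\nu\in\fm$, which do not change the element of $S^j(\fm/\fm^2)$, we may make this sum equal to $0$. By Lemma \ref{L: Test}, the equation
$$
e=\sum_\nu a_\nu\,e(s_{\nu1},\dots,s_{\nu j})
$$
then belongs to $K_R(n)$, while $e(f)\neq0$. As $f$ satisfies all instances of identities, $e$ is not a consequence of them.
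\end{proof}

A noetherian local ring is regular exactly when all the maps $S^j(\fm/\fm^2)\to\fm^j/\fm^{j+1}$ are injective. Theorems \ref{S: Regular} and \ref{S: Singular} therefore combine to give the criterion announced.

\begin{theorem}\label{S: Char p}
Let $k=\F_p$, and let $R$ be a noetherian $k$-algebra. The identities form a complete system over $R$ in every degree if and only if $R$ is regular at every maximal ideal with finite residue field.
\end{theorem}

\begin{example}
The noetherian hypothesis cannot be removed from Theorem \ref{S: Noether}, even if all identities are admitted. Let $m\geq6$ and $R=\F_2\oplus V$, where $V$ is an infinite-dimensional vector space with $V^2=0$. Any finitely many equations of forms over $R$ are defined over $\F_2\oplus V_0$, for some finite-dimensional $V_0\subseteq V$. Over $R/V_0$, they become equations of forms defined over $\F_2$, and these are identities for $k=\F_2$.

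Apply Lemma \ref{L: Test} to $R/V_0$, with $k=\F_2$ and $j=2$, and regard the resulting $f$ as a mapping of $R$-modules. It satisfies the given equations and all the identities. For $s,s'\in V\setminus V_0$, however, the equation $e(s,s')$ belongs to $K_R(n)$, because $ss'=0$, and its value on $f$ is $\bar s\bar s'\neq0$ in $S^2(V/V_0)$.
\end{example}

\end{document}
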